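# EMPIRICAL BAYES ESTIMATION OF TREND IN STATE-SPACE MODELS: THE SMALLEST MEAN SQUARE ERROR AND THE PRICE OF NOT KNOWING THE MODEL

Claude

*Autonomous unpublished manuscript*

We study the model $Y_t=\mu_t+\varepsilon_t$, where the $d$th differences of the trend are i.i.d. and the errors form a Gaussian autoregression. The order $d\ge1$ may be fractional, and the law of the differences may be discrete, heavy tailed or dependent on $n$. For every such law that keeps the random variation of the trend bounded, we find the smallest mean square error among all estimators, up to logarithmic factors. We then construct one estimator that uses neither this law, nor $d$, nor the error parameters. Its root mean square error exceeds the smallest one by at most $n^{-(2d+1)/(4d+4)}$, up to logarithmic factors, and this exponent is optimal. In particular, the estimator attains the risk of the optimal nonlinear smoother, constant included, whenever that risk exceeds $n^{-(2d+1)/(2d+2)}$ by a power of $\log n$. No estimator can do so at a polynomially lower threshold.

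**1. Introduction.** A time series is often described as a random trend seen through stationary noise,

$$Y_t=\mu_t+\varepsilon_t,\qquad \nabla^d\mu_t=\gamma_t,\qquad t=1,\dots,n,\tag{1.1}$$

where the innovations $\gamma_t$ are i.i.d. with law $G$. Two questions are basic. How well can the trend be estimated? Can it be estimated that well when the model is unknown?

Burman and Shumway (2009) analyzed the estimator that penalizes $d$th differences, which is the Kalman smoother. They took $\operatorname{Var}(\gamma_t)=\tau^2n^{1-2d}$, so that the signal-to-noise ratio stays bounded. They found its optimal mean square error, of order $n^{-(2d-1)/(2d)}$, and proposed a criterion for choosing the penalty and $d$. Burman, Ding and Shumway (2026) extended the analysis to fractional $d$. These estimators are linear, so their risk depends on $G$ only through two moments.

Trends with level shifts, changes of slope or heavy tails call for nonlinear smoothers. When $G$ is given, the posterior mean can be computed numerically [Kitagawa (1987) and Amini et al. (2013)]. Fageot, Unser and Ward (2020) related the tails of the innovations to sparse approximation of the paths. Trend filtering [Tibshirani (2014)] needs no model for $G$, but its guarantees concern rates over function classes and do not compare it with the posterior mean.

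Competing with the posterior mean for unknown $G$ is the empirical Bayes problem of Robbins (1956). For independent means, that is, $d=0$, Jiang and Zhang (2009) showed under tail conditions that the Bayes risk is attainable once it exceeds $1/n$ by a power of $\log n$. Much less is known under dependence. Sivaramakrishnan and Weissman (2008) treat a fixed stationary signal. Mukherjee, Sen and Sen (2023) and Fan et al. (2023) prove consistency results for linear models under conditions on the design. Han and Zhang (2026) allow general correlation, but their benchmark is the coordinatewise Bayes rule. These results do not give a comparison with the full posterior mean in (1.1), where the Bayes risk tends to zero polynomially and single innovations are typically far below the noise.

This paper answers both questions for Gaussian autoregressive errors. The smallest mean square error is determined by a truncated second moment of $G$. The threshold for attaining it without knowing the model is $n^{-(2d+1)/(2d+2)}$. This is smaller than both the linear rate $n^{-(2d-1)/(2d)}$ and the fixed trend rate $n^{-2d/(2d+1)}$, but polynomially larger than the threshold for independent means.

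The proofs use the relations between information and mean square error due to Guo, Shamai and Verdú (2005) and Verdú (2010); see also Brown, George and Xu (2008). These control the excess risk only on average over noise levels. Our main technical step shows that the Bayes risk cannot change abruptly with the noise level, whatever $G$ may be. That step is inspired by the rounding of phase transitions by disorder [Chayes et al. (1986) and Aizenman and Wehr (1990)] and by Bernstein's dyadic argument in approximation theory.

Section 2 states the main results, and Section 3 constructs the estimator. All proofs are in the Appendix.

**2. The main results.** Fix constants $\bar d\ge1$, $\tau>0$ and $A\ge1$. Fix also a compact set $\Theta$ of parameters of causal AR($p$) models with positive innovation variance. Let

$$a_t=\frac{\Gamma(t+d)}{\Gamma(d)\Gamma(t+1)}\quad(t\ge0),\qquad a_t=0\quad(t<0).$$

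The summation matrix $S_d$ has entries $a_{t-j}$, $1\le t,j\le n$, and its inverse is $\nabla^d$. Our model is

$$Y=\mu+\varepsilon,\qquad \mu=\beta+S_d\gamma,\qquad 1\le d\le\bar d.\tag{2.1}$$

Here $\beta_t$ is a nonrandom polynomial of degree at most $\bar d$ with $|\beta_t|\le n^A$. The errors are a stationary mean zero Gaussian autoregression with parameter in $\Theta$ and covariance matrix $R$, independent of $\gamma$. The $\gamma_t$ are i.i.d. Their law $G$ may depend on $n$ and satisfies

$$nE\min\{1,n^{2d-2}(\gamma_1-\gamma_2)^2\}\le2\tau^2,\qquad E|\gamma_1|^{1/A}\le A.\tag{2.2}$$

For large $n$, this includes every mean zero law with variance at most $\tau^2n^{1-2d}$. For suitable $\tau$ and $A$, it also includes $\gamma_t=n^{1-d}\{L(t/n)-L((t-1)/n)\}$ for any Lévy process $L$ with a finite moment of some positive order.

Throughout, $c$ and $C$ are positive constants depending only on $\bar d,\tau,A,p$ and $\Theta$, and $n$ is larger than such a constant. The symbol $\Lambda$ denotes a quantity $C(\log n)^C$. All three may change from line to line.

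2.1. *The smallest mean square error.* Put $\operatorname{MSE}(\hat\mu)=E\|\hat\mu-\mu\|^2/n$. Let $B_n$ be its infimum over all estimators, including those that use the true $G,d,\beta$ and $R$.

For $M\ge1$, let $\ell(M)$ be the largest $\lambda\in\{1,\dots,n\}$ such that

$$\lambda E\min\{1,\lambda^{2d-1}(\gamma_1-\gamma_2)^2/M^2\}\le1.\tag{2.3}$$

Truncated moments of this type are classical for random walks [Pruitt (1981)]. Define

$$K(M)=n/\ell(M),\qquad \ell=\ell(1),\qquad K=K(1),\qquad D=\min_{M\in\{1,\dots,n\}}\{M+K(M)\}.$$

One may think of $\ell$ as a bandwidth and of $K$ as the degrees of freedom of the trend. Since $\min(1,xy)\le\max(1,x)\min(1,y)$, condition (2.2) implies (2.3) whenever $\lambda\le cn$ and $\lambda^{2d}\le cM^2n^{2d-1}$. Hence

$$K(M)\le C\{1+(n/M^2)^{1/(2d)}\},\qquad D\le Cn^{1/(2d+2)}.\tag{2.4}$$

THEOREM 1. *Under (2.1) and (2.2),*
$$\Lambda^{-1}K\le nB_n+1\le\Lambda K.$$

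REMARK 1. Let $\gamma_t$ be $N(0,\tau^2n^{2-2d}/k)$ with probability $k/n$ and zero otherwise, where $1\le k\le n^{1/(2d)}$. Then $K\asymp k$, while the variance is $\tau^2n^{1-2d}$ for every $k$. So, within the model of Burman and Shumway, the best rate can be any power of $n$ between $1/n$ and the linear rate.

2.2. *Estimation when the model is unknown.* As in Jiang and Zhang (2009), we compare root mean square errors.

THEOREM 2. *The estimator $\hat\mu$ of Section 3 depends only on $Y$ and the fixed constants. For every model satisfying (2.1) and (2.2),*
$$\operatorname{MSE}(\hat\mu)^{1/2}\le B_n^{1/2}+\Lambda(D/n)^{1/2}\le B_n^{1/2}+\Lambda n^{-(2d+1)/(4d+4)}.$$

The next theorem shows that the exponent is sharp even when only $G$ is unknown.

THEOREM 3. *Let $d$, $R$ and $\beta=0$ be known. Let $q$ be an integer with $16\le q\le n^{1/4}$, and put $k_q=(n/q^2)^{1/(2d+2)}$. For every estimator $\tilde\mu$, there is a symmetric law $G$ with variance at most $\tau^2n^{1-2d}$ such that*
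$$\Lambda^{-1}k_q\le nB_n\le\Lambda k_q\qquad\text{and}\qquad \operatorname{MSE}(\tilde\mu)\ge\Big(1+c\,\frac{\log q}{\log n}\Big)B_n.$$

REMARK 2. Taking $q=16$ gives, for each $d$,
$$\Lambda^{-1}n^{-(2d+1)/(4d+4)}\le\inf_{\tilde\mu}\sup_G\{\operatorname{MSE}(\tilde\mu)^{1/2}-B_n^{1/2}\}\le\Lambda n^{-(2d+1)/(4d+4)}.$$
By Theorem 2, $\operatorname{MSE}(\hat\mu)/B_n\to1$ uniformly over the models with $B_n\ge(\log n)^Cn^{-(2d+1)/(2d+2)}$. Conversely, take $q=\lfloor n^\eta\rfloor$ with $0<\eta\le1/4$. Then every estimator loses a fixed factor greater than one at some law with $B_n\ge n^{-(2d+1)/(2d+2)-\eta}$.

REMARK 3. The bound in terms of $D$ can be much better than its worst case. Let $\gamma_t=n^{1-d-1/\alpha}\xi_t$, where $\xi_t$ is symmetric $\alpha$-stable and $0<\alpha\le2$. Put $\chi=\alpha/\{2+\alpha(2d-1)\}$. Then (2.3) gives $K(M)\asymp(n/M^2)^\chi$ for $M\le\sqrt n$, so $D\asymp n^{\chi/(1+2\chi)}$. Thus $B_n$ equals $n^{\chi-1}$ up to logarithmic factors, and $\operatorname{MSE}(\hat\mu)/B_n\to1$ for every $\alpha$. Cauchy innovations give the fixed trend rate $n^{-2d/(2d+1)}$.

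REMARK 4. Unlike the linear theory, our results need Gaussian errors. We have not optimized the logarithms, and we do not claim that $\hat\mu$ is computable in polynomial time. Nor do we determine the minimax value of the difference $\operatorname{MSE}-B_n$ without square roots.

**3. Construction of the estimator.** For a random vector $X$ and an independent standard normal vector $Z$, write
$$\operatorname{mmse}_X(s)=E\|X-E(X\mid\sqrt sX+Z)\|^2.$$
Our estimator competes with an oracle that knows the model but sees slightly noisier data. The following result shows that the extra noise costs the oracle little. It requires no density, mixing or filter stability assumption.

THEOREM 4. *Assume (2.1), (2.2) and $|\gamma_1|\le n^{13A}$. For $1/2\le s\le1$,*
$$\Big|\frac{d}{ds}\operatorname{mmse}_{R^{-1/2}\mu}(s)\Big|\le\Lambda K.$$

3.1. *From a prior to an estimator.* Suppose that we observe $V=X+Z$ in $\mathbb R^n$, and let $Q$ be a working prior with finite second moment. Generate an independent standard Brownian bridge $W^\circ$ in $\mathbb R^n$ and put $V(s)=sV+W^\circ(s)$. Then $V(s)-sX$ is a Brownian motion independent of $X$. Let $f_Q(s)$ be the posterior mean of $X$ given $V(s)$, computed under $Q$.

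For $i=1,\dots,\lceil\log_2n\rceil$, put $s_i=1-2^{-i}$, $h_i=2^{-i-2}$ and
$$\bar f_i=\frac1{h_i}\int_{s_i}^{s_i+h_i}f_Q(s)\,ds,\qquad V_i=\frac{V(s_i+2h_i)-V(s_i+h_i)}{h_i}.$$
This averaging parallels the averaging over sample sizes in Yang and Barron (1999). Start from $x_0=0$. Let $e_i$ be a unit vector in the direction $\bar f_i-x_{i-1}$ (a fixed unit vector if this difference vanishes), and set
$$x_i=x_{i-1}+\operatorname{soft}\big(\langle V_i-x_{i-1},e_i\rangle,\ (2h_i^{-1}\log n)^{1/2}\big)\,e_i,$$
where $\operatorname{soft}(y,b)=\operatorname{sign}(y)(|y|-b)_+$. Let $\hat X$ be the conditional expectation of the last $x_i$ given $V$.

THEOREM 5. *For every law $P$ of $X$ with finite second moment and every $\delta\in[1/n,1/2]$,*
$$E\|\hat X-X\|^2\le\operatorname{mmse}_X(1-\delta)+\frac C\delta\Big\{\operatorname{KL}\big(P*N(0,I)\,\|\,Q*N(0,I)\big)+\log n\Big\}.$$

3.2. *The prior and the error covariance.* Put $A_0=13A+\bar d+1$ and $H=3A_0$. Let $r=\lceil C_0\log n\rceil$ and $\kappa_n=n^{-1/2}(\log n)^{C_1}$, where first $C_0$ and then $C_1$ are taken sufficiently large. Let $\mathcal P_k$ be the set of sequences that are piecewise polynomial of degree at most $r$, with at most $k$ pieces.

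*Step 1.* Fit $Y$ by least squares over $\mathcal P_k$ with $k=\lceil\sqrt n\log^7n\rceil$. Compute the uncentered sample autocovariances of the residuals at lags $0,\dots,p$, and round them to multiples of $n^{-1/2}$. Choose $\hat\vartheta\in\Theta$ whose autocovariances are closest to these numbers. Put $\hat R=R(\hat\vartheta)-\kappa_nI$.

*Step 2.* Define a prior $Q$ as follows.

- Draw $d'$ uniformly from $(1+n^{-H}\mathbb Z)\cap[1,\bar d]$ and $M$ uniformly from $\{1,\dots,n\}$.
- Let $\mathcal A_M$ consist of zero and the numbers $\pm n^{-H}(1+1/M)^i$, $i\ge0$, of modulus at most $n^H$. Draw a law on $\mathcal A_M$ uniformly from the simplex, and draw $g_1,\dots,g_n$ independently from it.
- Partition $\{1,\dots,n\}$ into intervals by cutting each gap independently with probability $1/n$. Let $\Pi$ be the projection onto the piecewise polynomials of degree at most $r$ on this partition.
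- Draw the trend from $N(S_{d'}g,n^H\Pi)$.

*Step 3.* Apply Section 3.1 to $V=\hat R^{-1/2}Y$, using the image of $Q$ under $\hat R^{-1/2}$ as the prior. The estimator $\hat\mu$ is the projection of $\hat R^{1/2}\hat X$ onto the ball of radius $n$ centered at $Y$.

## APPENDIX

We first give notation, a reduction, some known results and six lemmas. The lemmas are proved after the theorems.

NOTATION 1. Fix $c_*>0$ such that $3c_*I\le R\le CI$ for all $n$ and all parameters in $\Theta$. Write $I_X(s)$ for the mutual information $I(X;\sqrt sX+Z)$, and put $\mu^{(m)}=(\mu_1,\dots,\mu_m)'$.

NOTATION 2. Divide the time axis into consecutive cells of length $T$. The matrix $S^{[T]}$ retains the entries $(t,j)$ of $S_d$ for which $j$ lies in the cell of $t$ or in the preceding cell. Its other entries are zero.

*Reduction to bounded innovations.* In Theorems 1 and 2 we may assume $|\gamma_t|\le n^{13A}$. Indeed, clipping at this level changes $\gamma$ with probability at most $An^{-12}$, independently of $\varepsilon$. An estimator within distance $n$ of $Y$ has loss at most $(n+\|\varepsilon\|)^2$. Projecting any estimator onto that ball increases its total risk by at most $o(1)$. So clipping changes $nB_n$ and $n\operatorname{MSE}(\hat\mu)$ by $o(1)$.

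Clipping preserves (2.2) and cannot increase $K(M)$. It decreases $K$ by a factor of at most four, because the left side of (2.3) changes by $o(1)$ and at least doubles when $\lambda$ doubles.

We assume this bound from now on, so that $\|\mu\|\le Cn^{A_0-1/2}$. By Fubini's theorem, for each $M$ there is a number $z$ with $|z|\le n^{13A}$ such that

$$\ell(M)\,E\min\{1,\ell(M)^{2d-1}(\gamma_1-z)^2/M^2\}\le1.\tag{A.1}$$

The next theorem collects known results. Parts (a), (b) and (c) are from Guo, Shamai and Verdú (2005), Verdú (2010) and Donoho and Johnstone (1994), respectively. Part (d) is Markov's polynomial inequality.

THEOREM 6. *Let $X$ have law $P$, and let $P$ and $Q$ have finite second moments.*

(a) *$I_X'(s)=\operatorname{mmse}_X(s)/2$, and this function is nonincreasing. In particular, $I_X(s)\le sE\|X\|^2/2$.*

(b) *In the notation of Section 3.1,*
$$\int_0^1\{E\|f_Q(s)-X\|^2-\operatorname{mmse}_X(s)\}\,ds=2\operatorname{KL}\big(P*N(0,I)\,\|\,Q*N(0,I)\big).$$

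(c) *If $\xi\sim N(\theta,1)$, then $E\{\operatorname{soft}(\xi,b)-\theta\}^2\le\min(1+b^2,\ \theta^2+e^{-b^2/2})$.*

(d) *A polynomial $F$ of degree at most $j$ satisfies $\max_{[-1,1]}|F'|\le j^2\max_{[-1,1]}|F|$.*

LEMMA 1. *The following statements hold up to an error of $n^{-H}$ in each entry.*

(a) *For each $m$, the first $m$ columns of $S_d$, restricted to $t>m$, are piecewise polynomials of degree at most $r$ on a common partition with at most $C\log n$ pieces.*

(b) *Each column of $S_d$, and the vector $S_d\mathbf 1$, belongs to $\mathcal P_{C\log n}$.*

(c) *Each column of $S_d-S^{[T]}$ is a polynomial of degree at most $r$ on each cell.*

LEMMA 2. *Let $m,\lambda\in\{1,\dots,n\}$ and $\mu=\beta+S_d\gamma$. Suppose that the $\gamma_t$ are i.i.d., that $|\gamma_t|,|z|\le n^{13A}$, and that*
$$\lambda E\min\{1,\lambda^{2d-1}(\gamma_1-z)^2\}\le2.$$
*Let $k\ge C(1+m/\lambda)\log^6n$, and let $\mu^*$ be a best approximation to $\mu^{(m)}$ in $\mathcal P_k$. Let $\zeta$ be a centered Gaussian vector with covariance at most $CI$. With probability at least $1-\exp(-\log^3n)$:*

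(a) $\|\mu^{(m)}-\mu^*\|^2\le k$;

(b) *$\langle\zeta,v\rangle^2\le\Lambda k\|v\|^2$ for all $v\in\mathcal P_{2k}$;*

(c) *the least squares fit $\tilde\mu$ to $\mu^{(m)}+\zeta$ over $\mathcal P_k$ satisfies $\|\tilde\mu-\mu^*\|^2\le\Lambda k$.*

Take $\lambda=\ell$, as (A.1) permits, and the smallest allowed $k$. Let $\mu^+$ be the projection of $\tilde\mu$ onto the centered ball of radius $n^{A_0}$. Since $n^{C\log n}\exp(-\log^3n)\le1$, we obtain

$$E\|\mu^+-\mu^{(m)}\|^{2j}\le\{\Lambda(1+m/\ell)\}^j,\qquad 1\le j\le\lceil\log n\rceil.\tag{A.2}$$

The next lemma shows that mutual information is smooth on a scale set by the risk of a preliminary estimator, rather than by the dimension.

LEMMA 3. *Let $j=\lceil\log n\rceil$, and let $X$ have dimension at most $n$. Put $Y_0=X/2+Z_0$, where $Z_0$ is independent standard normal. Suppose that $U=X-g(Y_0)$, for some function $g$, satisfies $\|X\|,\|U\|\le n^C$ and $E\|U\|^{2j}\le L^j$. Then $F(u)=I_X(1/4+u^2)$ satisfies*
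$$|F^{(j)}(u)|\le(Cj^3\sqrt L)^j,\qquad0\le u\le2.$$

LEMMA 4. *Let $X$ and $X'$ be random vectors of dimension at most $n$ and norm at most $n^{A_0}$. Suppose that $X-X'$ is always within $n^{-2A_0}$ of a fixed subspace of dimension $q\ge1$. Then $|I_X(s)-I_{X'}(s)|\le Cq\log n$ for $s\le C$.*

Lemmas 1(c) and 4 and Theorem 6(a) show that, for any random vector $x$ with $|x_t|\le n^{13A}$ and any $s\le C$,

$$I_{S_dx}(s)\le C(1+n/T)\log^2n+sE\|S^{[T]}x\|^2.\tag{A.3}$$

LEMMA 5. *If $P$ is the law of $\mu$ and $Q$ is the prior of Step 2, then*
$$\operatorname{KL}\big(P*N(0,c_*I)\,\|\,Q*N(0,c_*I)\big)\le\Lambda D.$$

LEMMA 6. *For each model there is a nonrandom set $\mathcal R$ of at most $\Lambda$ matrices such that $P(\hat R\notin\mathcal R)\le n^{-10}$, and $R-2\kappa_nI\le\tilde R\le R$ for every $\tilde R\in\mathcal R$.*

PROOF OF THEOREM 1. The upper bound is (A.2) with $m=n$ and $j=1$. For the lower bound we may assume $K\ge(\log n)^{8\bar d+8}$. We shall reveal everything except the order within certain pairs of innovations.

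*Choice of a jump size.* Let $\lambda$ be the power of two in $(\ell,2\ell]$. The left side of (2.3), with $M=1$, exceeds one. Values of $|\gamma_1-\gamma_2|$ below $n^{-\bar d-1}$ contribute $o(1)$ to it, and the remaining values fall into $C\log n$ dyadic ranges. Hence there is $w>0$ such that $\rho=P(w\le|\gamma_1-\gamma_2|<2w)$ satisfies

$$\lambda\rho\min(1,\lambda^{2d-1}w^2)\ge c/\log n.\tag{A.4}$$

In particular, $\rho>2\tau^2/n$. Since (2.2) gives $\rho\min(1,n^{2d-2}w^2)\le2\tau^2/n$, it follows that $\rho w^2\le2\tau^2n^{1-2d}$.

*Choice of a lag.* Put $L=\lceil\lambda\rho/4\rceil$, so that $L\le C\lambda\rho\log n$. For a power of two $h\le\lambda/4$, define
$$b_t=a_t-a_{t-h},\qquad \Psi(h)=Lw^2\sum_{0\le t<\lambda}b_t^2.$$
The triangle inequality gives $\Psi(2h)\le4\Psi(h)$. The sequence $a_t$ is nondecreasing, and $a_t\asymp(t+1)^{d-1}$. Therefore
$$\Psi(1)\le Lw^2a_\lambda^2\le C\log n/K,\qquad \Psi(\lambda/4)\ge cLw^2\lambda^{2d-1}\ge c/\log n,$$
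where the last step uses (A.4). With $\eta=(\log n)^{-8\bar d-6}$, we can thus fix $h$ such that $\eta\le\Psi(h)\le4\eta$.

The increments $\Delta_t=a_t-a_{t-1}$ satisfy $\Delta_t=\Delta_{t-1}(t+d-2)/t$. So $\Delta_t\le(t/u)^d\Delta_u$ for $t\ge u\ge1$, and $b_t\le(4t/\lambda)^db_u$ for $\lambda/2\le u<\lambda\le t$. Consequently, for $T\ge\lambda$,

$$Lw^2\sum_{0\le t<2T}b_t^2\le C(T/\lambda)^{2\bar d+1}\eta.\tag{A.5}$$

*Conditioning.* Divide time into blocks of length $2\lambda$. Split the first half of each complete block into $\lambda/2$ pairs $(t,t+h)$. Call a pair active if $w\le|\gamma_t-\gamma_{t+h}|<2w$, and call a block good if it has at least $L$ active pairs. By the Paley–Zygmund inequality, a block is good with probability at least $c\min(1,\lambda\rho)$. Thus the number $N$ of good blocks satisfies $N\le K$ and $EN\ge cK/\log n$.

Condition on all unpaired innovations and on the unordered values of all pairs. Condition also on the order of every pair except the first $L$ active pairs of each good block. The remaining orders are independent fair signs. Conditionally, $\mu$ is a known vector plus $X=S_dx$, where $x_t=-x_{t+h}=(\gamma_t-\gamma_{t+h})/2$ on the retained pairs and $x_t=0$ elsewhere. Since $R\ge c_*I$,

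$$nB_n\ge E\operatorname{mmse}_X(1/c_*)\ge2\eta\,E\{I_X(1/\eta)-I_X(1/c_*)\}.\tag{A.6}$$

Here $\operatorname{mmse}_X$ and $I_X$ refer to the conditional law, and the second inequality is Theorem 6(a).

*Information bounds.* Take $T=2\lambda\lceil\log^4n\rceil$. Each pair lies in one cell, so (A.5) gives $E\|S^{[T]}x\|^2\le CN/\log^2n$. By (A.3),
$$I_X(1/c_*)\le CK/\log^2n.$$

For a bound in the other direction, apply the chain rule to the signs, block by block. In the term for a given block, keep only the observations in that block. As $S_d$ is lower triangular, this gives $I_X(1/\eta)\ge\sum_iI_{X_i}(1/\eta)$, where $X_i$ is the contribution of the signs of the $i$th good block to that block.

The vector $X_i$ is a Rademacher sum with $E\|X_i\|^2\ge\Psi(h)/4\ge\eta/4$. Let $X_i'$ be an independent copy. Kullback–Leibler divergence dominates squared Hellinger distance, so the triangle inequality gives
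$$I_{X_i}(1/\eta)\ge\tfrac12E\big[1-\exp\{-\|X_i-X_i'\|^2/(8\eta)\}\big].$$
The right side is at least $c$ by the Paley–Zygmund inequality, because $E\|X_i-X_i'\|^4\le3(E\|X_i-X_i'\|^2)^2$. Hence $I_X(1/\eta)\ge cN$, and (A.6) yields $nB_n\ge c\eta K/\log n$. $\square$

PROOF OF THEOREM 2. We use Theorems 4 and 5, which are proved independently below. Put $\bar\mu=E(\mu\mid Y)$. Fix $\tilde R\in\mathcal R$, and let $\hat\mu_{\tilde R}=\tilde R^{1/2}\hat X$ be computed with $\tilde R$ in place of $\hat R$. We can write
$$V=\tilde R^{-1/2}Y=X+Z,\qquad X=\tilde R^{-1/2}\mu+\zeta,$$
where $\mu,\zeta,Z$ are independent, $\zeta\sim N(0,\Sigma)$ and $0\le\Sigma\le C\kappa_nI$.

Let $P$ be the law of $\mu$. The divergence in Theorem 5 equals $\operatorname{KL}(P*N(0,R)\,\|\,Q*N(0,\tilde R))$. By data processing and Lemma 5, it is at most
$$\Lambda D+\operatorname{KL}\big(N(0,R-c_*I)\,\|\,N(0,\tilde R-c_*I)\big)\le\Lambda D+Cn\kappa_n^2\le\Lambda D.$$
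Write $\bar X(s)=E(X\mid V(s))$ and $\bar\mu(s)=E(\mu\mid V(s))$. Subtracting $\operatorname{mmse}_X(1)$ in Theorem 5 gives

$$E\|\hat X-\bar X(1)\|^2\le E\|\bar X(1)-\bar X(1-\delta)\|^2+\Lambda D/\delta.\tag{A.7}$$

Now $\bar X(s)-\tilde R^{-1/2}\bar\mu(s)=E(\zeta\mid V(s))$. Its second moment is at most
$$E\|E(\zeta\mid\zeta+Z)\|^2\le\operatorname{tr}\Sigma^2\le\Lambda.$$
Also, $\tilde R^{1/2}V(s)/s$ equals $\mu$ plus independent Gaussian noise with covariance $R+(s^{-1}-1)\tilde R\le R/s$. Theorem 4 therefore gives
$$E\|R^{-1/2}\{\bar\mu-\bar\mu(1-\delta)\}\|^2\le\operatorname{mmse}_{R^{-1/2}\mu}(1-\delta)-\operatorname{mmse}_{R^{-1/2}\mu}(1)\le\Lambda K\delta.$$
Insert these bounds in (A.7) and take $\delta=\min\{1/2,(D/K)^{1/2}\}$. We get

$$E\|\hat\mu_{\tilde R}-\bar\mu\|^2\le\Lambda(\sqrt{KD}+D).\tag{A.8}$$

The final projection increases the distance to $\bar\mu$ by at most $(\|\bar\mu-Y\|-n)_+$. Since $Y-\bar\mu=E(\varepsilon\mid Y)$, this quantity has second moment $o(1)$. The event $\hat R\notin\mathcal R$ also contributes $o(1)$, by the Cauchy–Schwarz inequality. Summing (A.8) over $\mathcal R$ shows that (A.8) holds for $\hat\mu$ as well.

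Finally, $K\le\Lambda(nB_n+1)$ by Theorem 1. Hence
$$n\operatorname{MSE}(\hat\mu)=nB_n+E\|\hat\mu-\bar\mu\|^2\le nB_n+\Lambda(\sqrt{nB_nD}+D)\le(\sqrt{nB_n}+\Lambda\sqrt D)^2.$$
The second inequality of the theorem follows from (2.4). $\square$

PROOF OF THEOREM 3. We hide a message in the atoms of $G$ and show that most of it can be read from $Y$. Theorem 6(a) then shows that knowing the message reduces the risk.

*Construction.* Choose $b\geq 1$ large and then $\theta>0$ small, so that $e^{-b/2}+11\theta b\le1/10$. With $c_0$ to be chosen, put
$$k=\lfloor c_0k_q\rfloor,\qquad\rho=bk/n,\qquad\lambda=\lfloor\theta/\rho\rfloor.$$
Let $\psi$ be a smooth function supported in $(0,1)$ and equal to one on $[\theta,1-\theta]$. For each complete window $(j\lambda,(j+1)\lambda]$, put $\psi_j(t)=\psi(t/\lambda-j)$ and
$$U_j=\langle\psi_j,S_d^{-1}Y\rangle=\langle\psi_j,\gamma\rangle+\langle\psi_j,S_d^{-1}\varepsilon\rangle.$$
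The matrix $S_d^{-1}$ is a section of the convolution with symbol $(1-e^{iu})^d$. Also $\|\nabla^m\psi_j\|^2\le C\lambda^{1-2m}$ for $m=0$ and $m=\lceil d\rceil$. By Parseval's identity and Hölder's inequality, the noise in $U_j$ has variance at most $C\lambda^{1-2d}$. Choose $x=C\lambda^{1/2-d}$ so that this noise has modulus at least $x/2$ with probability at most $\theta^2$.

Let $\omega$ be uniform on $\{0,\dots,q-1\}^k$. Let $G_\omega$ put mass $1-\rho$ at zero and mass $\rho/(2k)$ at each point $\pm(iq+\omega_i)x$, $1\le i\le k$. Its variance is at most
$$v=\rho(2kqx)^2\le Ck^{2d+2}q^2n^{-2d}\le\tau^2n^{1-2d},$$
provided that $c_0$ is small.

*Reading the message.* Call a window spoiled if it has two or more nonzero innovations, or has one at a point where $\psi_j\ne1$, or has noise of modulus at least $x/2$. This has probability at most $5\theta^2$. The expected number of spoiled windows is at most $6\theta bk$, and the expected number of nonzero innovations in them is at most $5\theta bk$.

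Round each $|U_j|/x$ to the nearest integer. Estimate $\omega_i$ by any $u\in\{0,\dots,q-1\}$ for which $iq+u$ is among the results, and by zero if there is none. An error at $i$ requires one of three events:

- the $i$th pair of atoms occurs in no window, which has probability at most $e^{-b/2}$;
- it occurs, but only in spoiled windows;
- a spoiled window gives a result in $[iq,iq+q)$.

So the expected number of errors is at most $k/10$. With $J(s)=I(\omega;\sqrt s\mu+\varepsilon)$, Fano's inequality gives
$$J(1)\ge k(0.9\log q-\log2)\ge0.65\,k\log q.$$

*Choice of the scale.* Put $T=\lceil(n/k)\log^3n\rceil$ and $s_0=1/(vT^{2d})$, which is less than one. Under the mixture over $\omega$, the innovations are centered and uncorrelated. So (A.3) gives
$$J(s_0)\le I_\mu(s_0/c_*)\le C(n/T)\log^2n+Cs_0vnT^{2d-1}\le k.$$

Let $m(s)$ be the average over $\omega$ of $\operatorname{mmse}_{R^{-1/2}\mu}(s)$ under $G_\omega$. Let $m(s)+\Delta(s)$ be its value under the mixture. Theorem 6(a) gives $J'=\Delta/2$. It also bounds $\int_0^1m$ by twice the entropy of $\gamma$ given $\omega$. Thus
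$$\int_{s_0}^1\Delta(s)\,ds\ge ck\log q,\qquad\int_{s_0}^1m(s)\,ds\le Ck\log n.$$
Hence $\Delta(s)\ge c(\log q/\log n)m(s)$ for some $s\in[s_0,1]$.

Multiply the innovations by $\sqrt s$. For any estimator, $n(\operatorname{MSE}-B_n)$ is its mean squared distance from $E(\mu\mid Y,\omega)$. The average of this over $\omega$ is at least $cs\Delta(s)$, while the average of $nB_n$ is at most $Csm(s)$. The claimed ratio therefore holds for some $\omega$.

It remains to bound $K$ for the scaled laws. Since $P(\gamma_1\ne\gamma_2)\le2\rho$, we have $K\le Ck$. With probability at least $\rho/4$,
$$(\gamma_1-\gamma_2)^2\ge s(kqx/2)^2\ge1/(16\rho T^{2d}).$$
So (2.3), with $M=1$, fails at $9T$, and $K\ge ck/\log^3n$. Theorem 1 completes the proof. $\square$

PROOF OF THEOREM 4. Put $j=\lceil\log n\rceil$. We begin with an interpolation inequality. Suppose that $|F|\le b$ and $|F^{(j)}|\le W^j$ on $[0,2]$, with $b\ge1$ and $W\ge2$. For $u\in[1/2,1]$, the Taylor polynomial of degree $j-1$ at $u$ is bounded by $2b$ on $[u-1/W,u+1/W]$. Two applications of Theorem 6(d) give

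$$|F'(u)|+|F''(u)|\le4j^4bW^2.\tag{A.9}$$

We may take $\beta=0$. Let $\Phi_m$ be the inverse of the lower triangular Cholesky factor of the covariance of $m$ consecutive errors. Its singular values lie in $[c,C]$, and its rows after the $p$th apply the normalized autoregressive filter. Put
$$X_m=\Phi_m\mu^{(m)},\qquad F_m(u)=I_{X_m}(1/4+u^2).$$
Observing $X_m/2+Z_0$ is equivalent to observing $\mu^{(m)}+2\Phi_m^{-1}Z_0$. So (A.2), Lemma 3 and Theorem 6(a) give, on $[0,2]$,

$$|F_m^{(j)}|\le\{\Lambda(1+m/\ell)\}^{j/2},\qquad|F_m-F_m(0)|\le\Lambda(1+m/\ell).\tag{A.10}$$

Now split $m=m_1+m_2$, with $m_1=\lfloor m/2\rfloor$. Then $\mu^{(m)}=(\mu^{(m_1)},\mu^\circ+w)$. Here $\mu^\circ$ is a copy of $\mu^{(m_2)}$ independent of the first $m_1$ innovations, and $w$ is the effect of those innovations on the second half.

By Lemma 1(a), $w$ is within $n^{13A+3/2-H}$ of a fixed subspace of dimension at most $C\log^2n$. Moreover, $\Phi_m$ and $\Phi_{m_1}\oplus\Phi_{m_2}$ differ in at most $p$ rows. Lemma 4 therefore applies to $X_m$ and $(X_{m_1},\Phi_{m_2}\mu^\circ)$, and gives
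$$|F_m-F_{m_1}-F_{m_2}|\le\Lambda\qquad\text{on }[0,2].$$
By (A.9) and (A.10), the first two derivatives of this difference are at most $\Lambda(1+m/\ell)$ in modulus on $[1/2,1]$. For $m\le\ell$, the same argument applied to $F_m-F_m(0)$ gives $|F_m'|+|F_m''|\le\Lambda$.

Start from $m=n$, and halve every block whose length exceeds $\ell$. This writes $F_n$ as the sum of the differences at the split blocks and the functions $F_m$ at the terminal blocks. There are at most $C\log n$ levels, and the split blocks at each level contribute at most $\Lambda n/\ell$ to the derivatives. There are at most $2n/\ell$ terminal blocks. Hence $|F_n'|+|F_n''|\le\Lambda K$ on $[1/2,1]$.

Changing variables to $s=1/4+u^2$ gives $|I_{X_n}''(s)|\le\Lambda K$ on $[1/2,1]$. As $X_n$ is an orthogonal transform of $R^{-1/2}\mu$, Theorem 6(a) completes the proof. $\square$

PROOF OF THEOREM 5. Given $X$ and the path up to time $s_i+h_i$, the vectors $x_{i-1},\bar f_i,e_i$ are fixed, and $V_i\sim N(X,h_i^{-1}I)$. The vectors $X-x_i$, $X-x_{i-1}$ and $X-\bar f_i$ have the same component orthogonal to $e_i$. Applying Theorem 6(c) along $e_i$ gives
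$$E\|x_i-X\|^2\le\min\Big\{E\|x_{i-1}-X\|^2+\frac1{nh_i},\ \ E\|\bar f_i-X\|^2+\frac{1+2\log n}{h_i}\Big\}.$$
The integrand in Theorem 6(b) is nonnegative. By Jensen's inequality,
$$E\|\bar f_i-X\|^2\le\operatorname{mmse}_X(s_i)+2h_i^{-1}\operatorname{KL}\big(P*N(0,I)\,\|\,Q*N(0,I)\big).$$
Take the smallest $i$ with $2^{-i}\le\delta$, so that $s_i\ge1-\delta$ and $h_i\ge\delta/8$. Use the second bound in the minimum at step $i$, and the first at all later steps. Since $\sum_i1/(nh_i)\le16$, the last iterate satisfies the claim. So does $\hat X$, by Jensen's inequality. $\square$

PROOF OF LEMMA 1. Let $1\le d\le\bar d+1$. The function $\Gamma(z+d)/\Gamma(z+1)$ is analytic on $\operatorname{Re}z\ge0$. By Stirling's formula, it is bounded there by $C(1+|z|)^{d-1}$. If $1\le\lambda\le x\le n$, its Taylor series about $x+\lambda/2$ therefore converges on $[x,x+\lambda]$ with ratio at most $1/3$. So $a_t$ is within $n^{-H}$ of a polynomial of degree $r$ on that interval, provided that $C_0$ is large.

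This gives (c) directly. For (a), use the intervals $[m+2^i,m+2^{i+1})$. Part (b) follows from (a), since $S_d\mathbf1$ is the first column of $S_{d+1}$. $\square$

PROOF OF LEMMA 2. Write $\gamma_t=z'+u_t+v_t$, where $u_t=(\gamma_t-z)1\{|\gamma_t-z|>\lambda^{1/2-d}\}$, the $v_t$ are centered, and $z'$ is constant. Then
$$P(u_t\ne0)\le2/\lambda,\qquad|v_t|\le2\lambda^{1/2-d},\qquad Ev_t^2\le2\lambda^{-2d}.$$
Each probability bound below fails with probability at most $\exp(-2\log^3n)$.

By Bernstein's inequality, at most $C(1+m/\lambda)\log^3n$ of $u_1,\dots,u_m$ are nonzero. Since $\mathcal P_k+\mathcal P_{k'}\subset\mathcal P_{k+k'}$, Lemma 1 shows that the first $m$ coordinates of $\mu-S^{[\lambda]}v$ are within distance one of $\mathcal P_k$.

Each coordinate of $S^{[\lambda]}v$ is a sum of independent centered terms bounded by $C\lambda^{-1/2}$, with total variance at most $C/\lambda$. By Bernstein's inequality, all coordinates are at most $C\lambda^{-1/2}\log^3n$ in modulus. This proves (a).

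The set $\mathcal P_{2k}$ is a union of at most $n^{2k}$ subspaces of dimension at most $2k(r+1)$. A chi-square tail bound and a union bound give (b). The definition of least squares gives
$$\|\tilde\mu-\mu^*\|^2\le2\langle\mu^{(m)}-\mu^*+\zeta,\ \tilde\mu-\mu^*\rangle,$$
and (c) follows from (a) and (b). $\square$

PROOF OF LEMMA 3. Let $Z$ be standard normal and independent of $(X,Y_0)$. The signal-to-noise ratios of independent Gaussian observations add. Hence
$$F(u)=I_X(1/4)+h(uU+Z\mid Y_0)-h(Z),$$
where $h$ denotes differential entropy. Let $p_u$ be the conditional density of $V=uU+Z$ given $Y_0$. Fix $u$ and put
$$\rho(x)=\frac{p_{u+x}(V)}{p_u(V)}=E\big[\exp(x\langle Z,U\rangle-x^2\|U\|^2/2)\,\big|\,V,Y_0\big].$$
Then

$$F(u+x)=\text{constant}-E\{\rho(x)\log\rho(x)\}-E\{\rho(x)\log p_u(V)\}.\tag{A.11}$$

Since $U$ is bounded, $1/\rho$, $\rho$ and its derivatives grow at most exponentially in $\|V\|$ for $|x|\le1$. We may therefore differentiate under the expectations.

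The variable $\xi=\langle Z,U\rangle/\|U\|$ is standard normal and independent of $U$ (use a fixed direction if $U=0$). In terms of Hermite polynomials,
$$\rho^{(i)}(0)=E\{\|U\|^i\mathrm{He}_i(\xi)\mid V,Y_0\}.$$
We have $\mathrm{He}_i(\xi)=E\{(\xi+\sqrt{-1}\,\xi')^i\mid\xi\}$ for an independent standard normal $\xi'$. Jensen's inequality then gives
$$\|\rho^{(i)}(0)\|_{L^{2j/i}}\le(8jL)^{i/2},\qquad1\le i\le j.$$
By Hölder's inequality, any product of these derivatives whose orders sum to $j$ has $L^2$ norm at most $(8jL)^{j/2}$.

Faà di Bruno's formula writes $(\rho\log\rho)^{(j)}(0)$ as a sum of at most $j^j$ such products. Since $\rho(0)=1$, the coefficients are at most $j^j$ in modulus. This bounds the $j$th derivative of the first expectation in (A.11). For the second, use the Cauchy–Schwarz inequality and
$$|\log p_u(V)|\le Cn+(\|V\|+2n^C)^2.$$
The right side has $L^2$ norm at most $n^C\le e^{Cj}$. The lemma follows. $\square$

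PROOF OF LEMMA 4. Let $\Pi$ be the projection onto the subspace. The chain rule and the Gaussian maximum entropy bound give
$$0\le I_X(s)-I_{(I-\Pi)X}(s)\le(q/2)\log(1+sn^{2A_0}),$$
and likewise for $X'$. So it suffices to treat $\|X-X'\|\le n^{-2A_0}$. With $\tilde X$ an independent copy of $X$,
$$I_X(s)=-E\log E\big[\exp\{\sqrt s\langle Z,\tilde X-X\rangle-s\|\tilde X-X\|^2/2\}\,\big|\,X,Z\big].$$
Replacing $X$ and its copy by $X'$ and the corresponding copy changes the exponent by at most $Cn^{-2A_0}(\|Z\|+n^{A_0})$. This has expectation at most one. $\square$

PROOF OF LEMMA 5. Fix $M$, and take $z$ from (A.1). Obtain $g_t\in\mathcal A_M$ by rounding $\gamma_t-z$ toward zero. Then $\gamma_t-g_t$ lies between $z$ and $\gamma_t$, and
$$|\gamma_t-g_t-z|\le\max\{|\gamma_t-z|/M,\ n^{-H}\}.$$
So Lemma 2 applies to $\mu-S_dg=\beta+S_d(\gamma-g)$, with $\lambda=\ell(M)$ and some $k\le\Lambda K(M)$. Take the partition of a best approximation in $\mathcal P_k$, and let $\Pi$ be its projection.

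Choose a grid point $d'$ within $n^{-H}$ of $d$. Since $|\partial a_t/\partial d|\le Cn^{\bar d}$, we have $\|(S_d-S_{d'})g\|\le1$. Hence
$$E\|(I-\Pi)(\mu-S_{d'}g)\|^2\le Ck.$$

The label $x=(d',M,g,\text{partition})$ is a function of $\gamma$. Let $P(x)$ and $Q(x)$ be its true and prior probabilities. By the chain rule and convexity, the divergence in the lemma is at most

$$E\log\frac{P(x)}{Q(x)}+E\operatorname{KL}\big(N(\mu,c_*I)\,\|\,N(S_{d'}g,\ c_*I+n^H\Pi)\big).\tag{A.12}$$

Given $M$, the prior makes all count vectors of $g$ equally likely, and there are at most $(n+1)^{|\mathcal A_M|}$ of them. Under both laws, $g$ is uniform given its counts. Also $|\mathcal A_M|\le CM\log n$, and the partition has prior probability at least $n^{-k}/4$. The first term of (A.12) is thus at most $CM\log^2n+Ck\log n$. The second is at most
$$Ck(r+1)\log n+n^{-H}E\|\mu-S_{d'}g\|^2+Ck\le\Lambda K(M).$$
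Minimizing over $M$ proves the lemma. $\square$

PROOF OF LEMMA 6. By (2.4), $K\le C\sqrt n$. So Lemma 2 applies to the fit $\tilde\mu$ of Step 1, with $k=\lceil\sqrt n\log^7n\rceil$. The residual vector is
$$\varepsilon+(\mu-\mu^*)+(\mu^*-\tilde\mu).$$
The following bounds hold together with probability at least $1-n^{-10}$.

The last two vectors have squared norms at most $\Lambda\sqrt n$. Their inner products with shifts of $\varepsilon$ by at most $p$ places are also at most $\Lambda\sqrt n$ in modulus. For $\mu-\mu^*$ this follows from independence of $\varepsilon$, and for $\mu^*-\tilde\mu$ from Lemma 2(b). By the tail bound for Gaussian quadratic forms, the sample autocovariances of $\varepsilon$ are within $\Lambda n^{-1/2}$ of the true ones. Hence so are the rounded residual autocovariances.

Only $\Lambda$ rounded vectors are this close to the truth. Let $\mathcal R$ be the set of matrices that they produce. By the Yule–Walker equations and compactness of $\Theta$, the spectral density is a Lipschitz function, in supremum norm, of the first $p+1$ autocovariances. So each of these vectors gives $\|R(\hat\vartheta)-R\|\le\kappa_n$, provided that $C_1$ is large. Subtracting $\kappa_nI$ gives the claim. $\square$
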